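\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}{Property}

\begin{document}
\title{The factorization method for the Maxwell equations:\\ perfect conductors and interfaces of mixed sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study range criteria which recover electromagnetic interfaces from far field data at one frequency.

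\noindent First, we establish a factorization method for the perfect conductor. It uses traces of the far field matrix and holds for every Lipschitz obstacle with connected exterior, every wave number and every open aperture. For conductors that are star-shaped with respect to a ball, we also prove Kirsch's $(F^*F)^{1/4}$ criterion for the unmodified far field operator, away from the interior eigenvalues.

\noindent Second, we treat collections of conductors and of anisotropic inclusions with bounded measurable coefficients, whose jumps may have different signs at different places. Nothing has to be known in advance about where each sign occurs. The tool is a family of differential operators, acting on the data, which reproduces multiplication by polynomials on the unknown interface. It also gives an enclosure formula in which planes are replaced by arbitrary polynomial level sets.
\end{abstract}

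\section{Introduction and statement of the results}

Let $D\subset\R^3$ be a nonempty bounded Lipschitz open set whose exterior $\R^3\setminus\overline D$ is connected. We sort the components of $D$ into three groups, any of which may be empty: perfect electric conductors $D_e$, perfect magnetic conductors $D_m$, and penetrable inclusions $D_p$. Put $\Omega:=\R^3\setminus\overline{D_e\cup D_m}$. The permittivity $\epsilon$ and the permeability $\mu$ are real symmetric, bounded, measurable and uniformly positive definite matrices, equal to $I$ outside $D_p$. Fix $k>0$. An incident field $U=(E_0,H_0)$, solving the Maxwell equations with $\epsilon=\mu=I$ in $\R^3$, produces the total field $(E,H)=U+(E^s,H^s)$, where
\begin{equation}\label{direct}
\begin{cases}
\curl E-ik\mu H=0,\quad \curl H+ik\epsilon E=0 &\text{in }\Omega,\\
\nu\wedge E=0 &\text{on }\partial D_e,\\
\nu\wedge H=0 &\text{on }\partial D_m,
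\end{cases}
\end{equation}
and $(E^s,H^s)$ satisfies the Silver--M\"uller radiation condition. We assume that this problem has at most one solution, which is automatic if $D_p=\emptyset$. It is then well posed, see Property \ref{P1} in the Appendix.

For an operator $K$ we write $\Re K=(K+K^*)/2$, $\Im K=(K-K^*)/2i$ and $|K|=(K^*K)^{1/2}$. The symbol $\simeq$ denotes a two-sided bound with positive constants.

\medskip\noindent\textbf{Far field operator:}
The far field pattern is defined by $E^s(x)=|x|^{-1}e^{ik|x|}(E^\infty(\hat x)+O(|x|^{-1}))$, where $\hat x=x/|x|$. For $d\in\Sp$ and $p\in\mathbb C^3$, let $A(\hat x,d)p$ be the pattern produced by $E_0=((d\wedge p)\wedge d)\,e^{ikx\cdot d}$. For a tangential field $h\in L^2_t(\Sp)$ put
\[
Fh(\hat x):=\int_{\Sp}A(\hat x,d)h(d)\,ds(d),\qquad
U_h=(E_h,H_h):=\int_{\Sp}(h,d\wedge h)\,e^{ikx\cdot d}\,ds(d).
\]
Thus $Fh$ is the pattern produced by the Herglotz pair $U_h$.

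\medskip\noindent\textbf{Scalar data operators:}
Let $\Gamma\subset\Sp$ be a nonempty open set, the aperture. Introduce the six polarizations
\[
p^e_j(d):=(d\wedge e_j)\wedge d,\qquad p^m_j(d):=d\wedge e_j,\qquad j=1,2,3.
\]
For $\star\in\{e,m\}$, let $F^\star$ be the integral operator on $L^2(\Gamma)$ with the kernel
\[
\sum_{j=1}^3p^\star_j(\hat x)\cdot A(\hat x,d)\,p^\star_j(d).
\]
The kernel of $F^e$ is simply $\tr A(\hat x,d)$.

\medskip\noindent\textbf{Indicator function:}
For $z\in\R^3$ and $g\in L^2(\Gamma)$, put
\[
\varphi_z(d):=e^{-ikz\cdot d},\qquad u_g(z):=(g,\varphi_z)=\int_\Gamma g(d)e^{ikz\cdot d}\,ds(d).
\]
To a compact operator $M\ge0$ on $L^2(\Gamma)$ we associate
\[
I_M(z):=\inf\{(Mg,g):\ u_g(z)=1\}.
\]
By the spectral theorem, $I_M(z)>0$ if and only if $\varphi_z\in\Ran M^{1/2}$. In that case $1/I_M(z)$ is the Picard series $\sum_n|(\varphi_z,g_n)|^2/\lambda_n$, taken over the positive eigenvalues $\lambda_n$ of $M$ and their orthonormal eigenfunctions $g_n$.

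\medskip
The first two theorems concern the perfect conductor. We call $k$ a Maxwell eigenvalue of $D$ if the equations with $\epsilon=\mu=I$ have a nonzero solution in $H(\curl;D)^2$ with $\nu\wedge E=0$ on $\partial D$.

\begin{theorem}\label{T1}
Let $D=D_e$, let $k$ and $\Gamma$ be arbitrary, and put $M:=|\Re F^e|+\Im F^e+\Im F^m$. Then
\begin{equation}\label{equiv}
(Mg,g)\simeq\|u_g\|_{H^2(D)}^2,\qquad g\in L^2(\Gamma),
\end{equation}
and there are $c,C>0$ such that
\begin{equation}\label{ind}
c\le I_M(z)\le C\quad(z\in\overline D),\qquad I_M(z)=0\quad(z\notin\overline D).
\end{equation}
In particular, $z\in\overline D$ if and only if $\varphi_z\in\Ran M^{1/2}$. If $k$ is not a Maxwell eigenvalue of $D$, the same conclusions hold for $M=|F^e|$. For $D=D_m$, the theorem holds with $e$ and $m$ exchanged.
\end{theorem}

\begin{theorem}\label{T2}
Let $D=D_e$ be star-shaped with respect to a ball, and let $k$ not be a Maxwell eigenvalue of $D$. Then $\|(F^*F)^{1/4}h\|\simeq\|U_h\|_{L^2(D)}$ for $h\in L^2_t(\Sp)$. For every $p\in\mathbb C^3\setminus\{0\}$,
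\[
z\in D\iff ((d\wedge p)\wedge d)\,e^{-ikz\cdot d}\in\Ran\,(F^*F)^{1/4}.
\]
\end{theorem}

For general scatterers we need two more definitions.

\medskip\noindent\textbf{Signs of the interface:}
A point $x_0\in\partial D$ has \emph{electric sign} $+1$ if $x_0\in\partial D_e$, or if $x_0\in\partial D_p$ and $\epsilon\ge(1+c)I$ a.e. in $D$ near $x_0$ for some $c>0$. It has electric sign $-1$ if $x_0\in\partial D_m$, or if $x_0\in\partial D_p$ and $\epsilon\le(1-c)I$ a.e. in $D$ near $x_0$. The \emph{magnetic sign} is defined in the same way, with $\mu$ in place of $\epsilon$ and with $D_e$, $D_m$ exchanged. Our jump condition is
\begin{equation}\label{J}
\text{every point of $\partial D$ has an electric sign or a magnetic sign.}
\end{equation}
For scalar coefficients that are continuous in $\overline{D_p}$, it only says that $(\epsilon,\mu)\ne(1,1)$ at each point of $\partial D_p$.

\medskip\noindent\textbf{Derived operators:}
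Let $Z_j$ be multiplication by $ikd_j$, and let $Z_{ij}:=d_i\partial_{d_j}-d_j\partial_{d_i}$. We call these operators on $C_c^\infty(\Gamma)$ the generators. A \emph{word} of length $r\ge0$ is a product of $r$ generators, followed by multiplication by one of the six polarizations. For two words $Q,Q'$, let $Q'^*FQ$ be the integral operator on $L^2(\Gamma)$ whose form on $C_c^\infty(\Gamma)$ is $(FQg,Q'g')$. Its kernel is obtained by differentiating $A$ on $\Gamma\times\Gamma$.

Let $\mathcal F_N$ be the real span of the real and imaginary parts of these operators, for words of length at most $N$. This is a finite-dimensional space, determined by the data. Let $\mathcal C_N$ be the convex cone of its nonnegative elements.

\begin{theorem}\label{T3}
Assume \eqref{J}. For each $N$, let $M_N$ be any operator in the relative interior of $\mathcal C_N$. Then $I_{M_N}=0$ outside $\overline D$ for all $N$. There is $N_0$ such that \eqref{ind} holds with $M=M_N$ for every $N\ge N_0$. For these $N$,
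\[
z\in\overline D\iff\varphi_z\in\Ran M_N^{1/2}.
\]
\end{theorem}

The proof rests on explicit elements of $\mathcal F_N$. For an operator $K$ with smooth kernel and $l=1,2,3$, put
\begin{equation}\label{Ml}
\begin{split}
\cM_0K&:=\sum_{i,j}(Z_jZ_i)^*KZ_jZ_i,\\
\cM_lK&:=\sum_{i,j}\big[(Z_jZ_i)^*KZ_{lj}Z_i+(Z_{ji}Z_j)^*KZ_lZ_i\big].
\end{split}
\end{equation}
Fix $n\ge0$. For a real polynomial $\rho=\sum_{|\alpha|\le n}c_\alpha x^\alpha$, define
\begin{equation}\label{Frho}
F^\star_\rho:=\sum_{|\alpha|\le n}c_\alpha\,\cM_0^{n-|\alpha|}\cM_1^{\alpha_1}\cM_2^{\alpha_2}\cM_3^{\alpha_3}F^\star .
\end{equation}
Then $\Re F^\star_\rho\in\mathcal F_{2n}$.

\begin{theorem}\label{T4}
Suppose that every $x\in\partial D$ has an electric sign $\sigma(x)$. The operator $\Re F^e_\rho$ has finitely many negative eigenvalues if $\sigma\rho>0$ on $\partial D$, and infinitely many if $\sigma\rho<0$ at some point of $\partial D$. In particular, if $\sigma\equiv1$, then
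\begin{equation}\label{encl}
\min_{\partial D}\rho=\sup\{t\in\R:\ \Re F^e_{\rho-t}\text{ has finitely many negative eigenvalues}\}.
\end{equation}
The same holds for magnetic signs, with $F^m_\rho$ in place of $F^e_\rho$.
\end{theorem}

Linear polynomials in \eqref{encl} give the support function of $D$, which is the output of the enclosure method. The choice $\rho=|x-z|^2$ gives $\dist(z,\partial D)$ for every $z\in\R^3$, and hence the whole interface.

Let us compare these statements with earlier work. The enclosure method is due to Ikehata \cite{Ik}, and Zhou \cite{Zhou} carried it over to the Maxwell system. Our starting point is the paper of Kar and Sini \cite{KS}. From the impedance map they recover the convex hull of a Lipschitz obstacle, which is either of the type $D_m$ or penetrable with a one-signed jump of $\mu$. See \cite{KLS} for anisotropic media. We work with far field data, and we ask for a criterion which decides for each point separately whether it belongs to the scatterer.

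For acoustic obstacles, such a criterion is the factorization method of Kirsch \cite{K98}. Its variant based on $|\Re F|+\Im F$ is developed in \cite{KG}. For the Maxwell system, the method was established in \cite{K04} for non-magnetic penetrable media. To our knowledge it has remained open for the perfect conductor. There one has the linear sampling method \cite{CCM,CK}, whose theory does not give an exact range criterion. The difficulty is that the electric and the magnetic energy enter the data with opposite signs, so that the middle operator of the factorization is not a compact perturbation of a coercive one.

Theorem \ref{T1} removes this difficulty. The electric field with density $gp_j^e$ contains two derivatives of $u_g$, while its magnetic field contains only one. After summation over $j$, the electric energy controls all second derivatives, and the magnetic energy is of lower order. The idea of choosing a polarization for which one field dominates the other comes from the CGO solutions of \cite{Zhou,KS}; here it is applied to all Herglotz waves at once. Theorem \ref{T2} combines the classical Debye splitting with the triangular factorization of Gohberg and Krein \cite{GK}.

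Scatterers of mixed sign are a second known limitation of the factorization method, see \cite{KG,HU}. The range criteria of Grinberg and Kirsch \cite{GrK} need known domains that separate the two kinds of components. Monotonicity methods \cite{HU,AG1,AG2} avoid this, but they compare the data with a family of test domains. Theorem \ref{T3} uses a single operator, selected from the data alone, and it excludes no interior or transmission eigenvalues. Counting negative eigenvalues, as in Theorem \ref{T4}, is borrowed from \cite{HPS,GH}.

We do not decide whether Theorem \ref{T2}, with the unmodified operator $F$, extends to conductors of arbitrary shape. The number $N_0$ in Theorem \ref{T3} depends on the scatterer, and we prove no stability estimate.

Section 2 treats the impenetrable case, and Section 3 the penetrable and mixed cases. Both use a static approximation of the Maxwell system, which is proved in Section 4. The Appendix lists the known results that we use and proves a lemma on square roots of operators.

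\section{Proof of Theorems \ref{T1} and \ref{T2} for the impenetrable case}

We call a linear map between Hilbert spaces \emph{negligible} if it belongs to a Schatten class $\mathfrak S_p$ with $p<\infty$. A sesquilinear form is negligible if its operator is. We write $\equiv$ for equality up to negligible terms. Negligible maps are compact and form an ideal, and a map dominated in norm by finitely many negligible maps is negligible. The Rellich embeddings are negligible by Property \ref{P4}.

For bounded real quadratic forms, $q\succeq q'$ means that $q-q'$ is bounded from below by a compact form. We call $q$ a \emph{G\aa rding form} if $q\succeq c\|\cdot\|^2$ for some $c>0$. Such a form has the following two properties.
\begin{itemize}
\item[(G1)] It is the sum of a coercive form and a form of finite rank.
\item[(G2)] If $s$ is a bounded form with $s(u)>0$ for all $u\ne0$, then $q+\tau s$ is coercive for large $\tau$.
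\end{itemize}
The first follows from the spectral theorem. If the second failed, there would be unit vectors with $q(u_n)+ns(u_n)\le1/n$. Then $s(u_n)\to0$, so $u_n\rightharpoonup0$ and $\liminf q(u_n)\ge c$, a contradiction.

\subsection{The leading part of the data}

In this subsection the scatterer is general. Let $\cX$ be the closure of the Herglotz pairs in $L^2(D)^6$. Its elements solve the Maxwell equations with $\epsilon=\mu=I$ in $D$, and each of them produces a scattered field by Property \ref{P1}. Put
\[
b(U_h,U_{h'}):=\frac{4\pi}{k^2}(Fh,h'),\qquad
\cS_\kappa:=\{f\in H^1(D):\Delta f+\kappa^2f=0\}.
\]
The next proposition is proved in Section 4.

\begin{proposition}\label{static}
The form $b$ extends to a bounded form on $\cX$. There are bounded Hermitian forms $t^e,t^m$ on $H^1(D)$, depending only on the traces of their arguments on $\partial D$, such that the following hold.
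\begin{itemize}
\item[(a)] $k\Im b(U,U)=\|E^\infty\|^2_{L^2(\Sp)}$. If this number is zero, then $(E^s,H^s)=0$ outside $\overline D$ and $b(U,\cdot)=0$.
\item[(b)] There are bounded linear maps $U\mapsto\phi$ and $U\mapsto\psi$ from $\cX$ to $\cS_0$ such that $E_0\equiv\nabla\phi$ and $H_0\equiv\nabla\psi$ in $L^2(D)$, and
\[
b(U,U')\equiv t^e(\phi,\phi')+t^m(\psi,\psi').
\]
\item[(c)] $t^\star(\chi f,f')\equiv t^\star(f,\chi f')$ for every real $\chi\in C^\infty(\R^3)$.
\item[(d)] Let $x_0\in\partial D$ have a sign $\sigma$ of type $\star$. There are a ball $O\ni x_0$ and $c>0$ such that, for every real $\chi\in C_c^\infty(O)$,
\[
\sigma\,t^\star(\chi f,\chi f)\succeq c\int_D\chi^2|\nabla f|^2dx\qquad\text{on }\cS_0\text{ and on }\cS_k.
\]
\end{itemize}
\end{proposition}

\begin{lemma}\label{global}
The following statements hold on $\cS_0$ and on $\cS_k$.
\begin{enumerate}
\item Let $\chi_i$ be finitely many functions as in (d), with types $\star_i$ and signs $\sigma_i$, such that $\sum\chi_i^2>0$ on $\partial D$. Then $\sum_i\sigma_i\Re t^{\star_i}(\chi_i^2f,f)$ is a G\aa rding form.
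\item Let every $x\in\partial D$ have a sign $\sigma(x)$ of type $\star$, and let $\rho$ be a smooth real function with $\sigma\rho>0$ on $\partial D$. Then $\Re t^\star(\rho f,f)$ is a G\aa rding form.
\end{enumerate}
\end{lemma}

\begin{proof}
By (c) and (d), the first form is $\succeq c\int_{D\setminus K}|\nabla f|^2$ for some compact $K\subset D$. The rest of $\|f\|^2_{H^1(D)}$ is a compact form, by Caccioppoli's inequality and Rellich's theorem.

For the second statement, cover $\partial D$ by finitely many balls $O_i$ as in (d), so small that $\sigma_i\rho>0$ in $O_i$. Take real $\omega_i\in C_c^\infty(O_i)$ with $\sum\omega_i^2=1$ on $\partial D$, and put $\chi_i=\omega_i\sqrt{\sigma_i\rho}$. Then $\rho=\sum\sigma_i\chi_i^2$ on $\partial D$, and the first statement applies.
\end{proof}

Let $X^r$ be the closure of $\{u_g|_D:g\in C_c^\infty(\Gamma)\}$ in $H^r(D)$. The map $g\mapsto u_g$ from $L^2(\Gamma)$ to $X^r$ is compact and injective, and has dense range. We regard a form $(Kg,g')$ as a form in $u=u_g$ and $v=u_{g'}$. Put $\Phi(x,y):=e^{ik|x-y|}/(4\pi|x-y|)$.

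\begin{lemma}\label{runge}
Let $r\ge2$. If $y\notin\overline D$, then $\Phi(\cdot,y)\in X^r$. An estimate $|u_g(z)|\le C\|u_g\|_{H^r(D)}$ holds for all $g$ if and only if $z\in\overline D$, and then $C$ can be taken independent of $z$.
\end{lemma}

\begin{proof}
Let $\ell$ be a bounded linear functional on $H^r(D)$. The function $w(y)=\ell(\Phi(\cdot,y))$ is a radiating solution of the Helmholtz equation outside $\overline D$. Its far field pattern $\ell(e^{-ik\hat y\cdot x})/4\pi$ is analytic in $\hat y$. If $\ell$ annihilates $X^r$, this pattern vanishes on $-\Gamma$. Hence $w=0$, and the Hahn--Banach theorem gives the first claim.

For $z\in\overline D$, the estimate is the Sobolev embedding. If it held for some $z\notin\overline D$, we could choose $\ell$ with $\ell(u_g)=u_g(z)$. The same argument would give $w=\Phi(z,\cdot)$ outside $\overline D\cup\{z\}$. This is impossible, because $w$ is smooth near $z$.
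\end{proof}

The Herglotz pairs with densities $gp_j^e$ and $gp_j^m$ are, with $u=u_g$,
\begin{equation}\label{hertz}
\begin{split}
U^e_j(u)&=\big(k^{-2}\nabla\partial_ju+ue_j,\ (ik)^{-1}\nabla u\wedge e_j\big),\\
U^m_j(u)&=\big((ik)^{-1}\nabla u\wedge e_j,\ -k^{-2}\nabla\partial_ju-ue_j\big).
\end{split}
\end{equation}
These formulas define bounded maps $X^2\to\cX$, and
\begin{equation}\label{sum}
(F^\star g,g')=\frac{k^2}{4\pi}\sum_jb(U_j^\star(u),U_j^\star(v)).
\end{equation}

\begin{lemma}\label{trace}
On $X^2$ we have $4\pi k^2(F^\star g,g')\equiv\sum_jt^\star(\partial_ju,\partial_jv)$.
\end{lemma}

\begin{proof}
The maps $u\mapsto u$ and $u\mapsto\nabla u$ are negligible from $X^2$ to $L^2(D)$. The potentials of $U_j^e(u)$ therefore satisfy $\nabla\phi\equiv k^{-2}\nabla\partial_ju$ and $\nabla\psi\equiv0$. A bounded map into $H^1(D)$ with negligible gradient is negligible, again by the Rellich embedding. Hence $\phi\equiv k^{-2}\partial_ju$ and $\psi\equiv0$ in $H^1(D)$. We conclude by \eqref{sum} and Proposition \ref{static}(b). For $\star=m$ we have instead $\phi\equiv0$ and $\psi\equiv-k^{-2}\partial_ju$.
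\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $D=D_e$. The following lemma is the reason why no wave number has to be excluded.

\begin{lemma}\label{inj}
The form $s(u):=((\Im F^e+\Im F^m)g,g)$, extended to $X^2$, is positive for every $u\ne0$.
\end{lemma}

\begin{proof}
By \eqref{sum} and Proposition \ref{static}(a), $s\ge0$. If $s(u)=0$, none of the six fields \eqref{hertz} is scattered. The boundary condition then gives, for $j=1,2,3$,
\[
\nu\wedge(\nabla u\wedge e_j)=0,\qquad\nu\wedge(\nabla\partial_ju+k^2ue_j)=0\qquad\text{on }\partial D.
\]
Since $\nabla u\in H^1(D)^3$, the first relations hold a.e. on $\partial D$. They say that $(\nu\cdot a)\nabla u=(\nu\cdot\nabla u)a$ for all $a\in\R^3$. Taking first $a\perp\nu$ and then $a=\nu$, we get $\nabla u=0$ on $\partial D$. Thus $\partial_ju\in H^1_0(D)$ and $\nu\wedge\nabla\partial_ju=0$. The second relations now give $u=0$ on $\partial D$. The extension of $u$ by zero is a compactly supported $H^2$ solution of the Helmholtz equation in $\R^3$, so $u=0$.
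\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{T1}.}
Every point of $\partial D$ has electric sign $+1$. By Lemma \ref{trace} and Lemma \ref{global} with $\rho=1$, the form of $\Re F^e$ is a G\aa rding form on $X^2$. By (G1), $\Re F^e$ has only finitely many negative eigenvalues $\lambda_l$, with orthonormal eigenfunctions $g_l$. Each functional
\begin{equation}\label{eigen}
(g,g_l)=\lambda_l^{-1}((\Re F^e)g,g_l)
\end{equation}
is bounded in terms of $\|u_g\|_{H^2(D)}$. Therefore
\[
q(u):=(|\Re F^e|g,g)=((\Re F^e)g,g)+2\sum_l|\lambda_l|\,|(g,g_l)|^2
\]
is a bounded nonnegative G\aa rding form on $X^2$. By (G2) and Lemma \ref{inj}, $q+\tau s$ is coercive for some $\tau\ge1$. Since $q+s\ge\tau^{-1}(q+\tau s)$, we obtain \eqref{equiv}. Lemma \ref{runge} now gives the lower bound and the vanishing in \eqref{ind}. The upper bound follows by taking $g=\varphi_z/|\Gamma|$.

Suppose next that $k$ is not a Maxwell eigenvalue. By Lemma \ref{trace} and (G1), the form of $F^e$ is the sum of a coercive Hermitian form and a negligible one. Take the first of these as the inner product of $X^2$. Then $F^e=S^*(I+K)S$, where $Sg=u_g$ and $K$ is negligible. If $(I+K)u=0$, then $\sum_j\Im b(U_j^e(u),U_j^e(u))=0$. The electric part of each $U_j^e(u)$ then has zero tangential trace, so $U_j^e(u)=0$, and \eqref{hertz} gives $u=0$. Lemma \ref{root} in the Appendix yields \eqref{equiv} for $M=|F^e|$, and \eqref{ind} follows as before.

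If $D=D_m$, every point has magnetic sign $+1$. The proof is the same, with the roles of the electric and magnetic fields exchanged. \qed

\subsection{Proof of Theorem \ref{T2}}

A translation conjugates $F$ by a unitary multiplication operator. We may therefore assume that $D$ is star-shaped with respect to a ball $B(0,r_0)$. Every $h\in L^2_t(\Sp)$ has an orthogonal decomposition
\[
h=h_1+h_2,\qquad h_1=\nabla_{\Sp}g_1,\quad h_2=d\wedge\nabla_{\Sp}g_2 .
\]
The operator $Wh:=h_1-h_2$ is self-adjoint and unitary. In this subsection $u_g$ is formed with $\Gamma=\Sp$.

\begin{lemma}\label{debye}
The map $U_h\mapsto U_{Wh}$ extends to a bounded involution $\widetilde W$ of $\cX$, and $\widetilde W(E_0,H_0)\equiv(E_0,-H_0)$ in $L^2(D)^6$.
\end{lemma}

\begin{proof}
We have $U_{Wh}=(E_h-2E_{h_2},\,-H_h+2H_{h_1})$. Replacing $h$ by $d\wedge h$ turns $U_h$ into $(H_h,-E_h)$ and $E_{h_2}$ into $H_{h_1}$. So it suffices to show that $U_h\mapsto v:=E_{h_2}$ is bounded and negligible. We may take $h$ smooth.

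\textbf{Step 1.} Put $L=x\wedge\nabla$ and $x=r\omega$ with $\omega\in\Sp$. The map $g\mapsto u_g$ commutes with rotations, so $v=Lu_{g_2}$ and $H_{h_1}=Lu_{g_1}$. In particular $x\cdot H_{h_1}=0$, and
\[
ik\,x\cdot H_h=x\cdot\curl v=L\cdot Lu_{g_2}=\Delta_{\Sp}u_{g_2}.
\]
Applying $L$ gives $\Delta_{\Sp}v=ikL(x\cdot H_h)$. We insert this into $(\Delta+k^2)v=0$ and use the identity $\nabla(x\cdot H_h)=\partial_r(rH_h)-ikr\,\omega\wedge E_h$. The result is
\[
(\partial_r^2+k^2)(rv)=-ik\,\partial_r(r\,\omega\wedge H_h)-k^2r\,\omega\wedge(\omega\wedge E_h).
\]
Since $v(0)=0$, Duhamel's formula and one integration by parts give
\[
rv(r\omega)=-k\int_0^r\big[i\cos(k(r-s))\,\omega\wedge H_h(s\omega)+\sin(k(r-s))\,\omega\wedge(\omega\wedge E_h(s\omega))\big]s\,ds .
\]
Consequently $|v(x)|\le2k|x|\int_0^1|U_h(tx)|\,t\,dt$.

\textbf{Step 2.} For $0<\delta\le1/2$, Minkowski's inequality gives
\[
\|v\|_{L^2(D)}\le C\int_0^1t^{-1/2}\|U_h\|_{L^2(tD)}\,dt\le C\delta\|U_h\|_{L^2(D)}+C\|U_h\|_{L^2((1-\delta)D)} .
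\]
This proves boundedness. The distance from $(1-\delta)D$ to $\partial D$ is at least $\delta r_0$. Caccioppoli's inequality therefore gives $\|U_h\|_{H^1((1-\delta)D)}\le C\delta^{-1}\|U_h\|_{L^2(D)}$. By Property \ref{P4} and scaling, the $j$-th singular value of $U_h\mapsto v$ is at most $C(\delta+\delta^{-1}j^{-1/3})$. With $\delta=j^{-1/6}/2$, this is $O(j^{-1/6})$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{T2}.}
By Lemma \ref{debye}, the potentials of $\widetilde WU'$ are $\phi'$ and $-\psi'$, up to negligible terms. Hence
\[
b(U,\widetilde WU')\equiv t^e(\phi,\phi')-t^m(\psi,\psi').
\]
The right side is Hermitian. The electric sign is $+1$ and the magnetic sign is $-1$ on all of $\partial D$, so by Lemma \ref{global} it is a G\aa rding form on $\cX$. By (G1) we can choose an equivalent inner product on $\cX$ for which
\[
\frac{4\pi}{k^2}WF=S^*(I+K)S,\qquad Sh=U_h,\quad K\text{ negligible}.
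\]
The map $S$ is compact and injective, with dense range. If $(I+K)U=0$, then taking $U'=\widetilde WU$ gives $b(U,U)=0$. Thus $\nu\wedge E_0=0$ on $\partial D$, and $U=0$. Since $|WF|=|F|$, Lemma \ref{root} gives the asserted equivalence of norms.

It follows that the test function of the theorem lies in $\Ran(F^*F)^{1/4}$ if and only if
\[
|p\cdot\overline{E_h(z)}|\le C\|U_h\|_{L^2(D)}\qquad\text{for all }h.
\]
For $z\in D$ this is an interior estimate. Conversely, if it holds, there are $J_1,J_2\in L^2(D)^3$ with $p\cdot\overline{E_h(z)}=\int_D(J_1\cdot\overline{E_h}+J_2\cdot\overline{H_h})\,dx$. The field
\[
(k^2+\nabla\dv)\int_D\Phi(\cdot,y)J_1(y)\,dy+ik\curl\int_D\Phi(\cdot,y)J_2(y)\,dy
\]
belongs to $L^2_{loc}(\R^3)^3$. It has the same far field pattern as the dipole $(k^2+\nabla\dv)(\Phi(\cdot,z)p)$, so the two agree outside $\overline D\cup\{z\}$. Near $z$ the dipole has modulus at least $c|x-z|^{-3}$. If $z\notin D$, the exterior of $D$ contains a cone with vertex $z$, in which the dipole is not square integrable. Hence $z\in D$. \qed

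\section{Proof of Theorems \ref{T3} and \ref{T4} for the penetrable and mixed cases}

Under the map $g\mapsto u_g$, the generator $Z_j$ becomes $\partial_j$, and $Z_{ij}$ becomes $L_{ij}:=x_i\partial_j-x_j\partial_i$. These operators map $X^{r+1}$ boundedly into $X^r$. By \eqref{hertz}, a word $Q$ of length at most $N$ induces a bounded map $u_g\mapsto U_{Qg}$ from $X^{N+2}$ to $\cX$. We denote it by $u\mapsto Qu$. In particular,
\begin{equation}\label{upper}
|(Mg,g')|\le C_M\|u_g\|_{H^{N+2}(D)}\|u_{g'}\|_{H^{N+2}(D)}\qquad(M\in\mathcal F_N).
\end{equation}

\subsection{Multiplication by polynomials}

For a real polynomial $\rho$ and $r\ge1$, define on all of $H^{r+1}(D)$ the form
\[
q^\star_{\rho,r}(u,v):=\sum_{\mathbf j\in\{1,2,3\}^r}t^\star(\rho\,\partial_{\mathbf j}u,\partial_{\mathbf j}v),\qquad\partial_{\mathbf j}=\partial_{j_1}\cdots\partial_{j_r}.
\]

\begin{proposition}\label{mult}
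On $X^{2n+2}$ we have $4\pi k^2(F^\star_\rho g,g')\equiv q^\star_{\rho,2n+1}(u,v)$.
\end{proposition}

\begin{proof}
We omit $\star$. For $n=0$ this is Lemma \ref{trace}. By linearity and induction, it suffices to consider an operator $K$ whose form is $\equiv q:=q_{\rho,r}$ on $X^{r+1}$, and to show that on $X^{r+3}$
\[
((\cM_0K)g,g')\equiv q_{\rho,r+2}(u,v),\qquad((\cM_lK)g,g')\equiv q_{x_l\rho,r+2}(u,v).
\]
The first relation is immediate from \eqref{Ml}. For the second, the Leibniz rule and Proposition \ref{static}(c) give
\begin{equation}\label{comm}
q(x_jf,f')\equiv q(f,x_jf')\equiv q_{x_j\rho,r}(f,f')\qquad\text{on }H^{r+1}(D).
\end{equation}
Using $\Delta v=-k^2v$, we compute
\begin{align*}
((\cM_lK)g,g')&\equiv\sum_{i,j}\big[q(L_{lj}\partial_iu,\partial_j\partial_iv)+q(\partial_l\partial_iu,L_{ji}\partial_jv)\big]\\
&=\sum_{i,j}q(x_l\partial_j\partial_iu,\partial_j\partial_iv)+k^2\sum_iq(\partial_l\partial_iu,x_iv)\\
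&\quad+\sum_{i,j}\big[q(\partial_l\partial_iu,x_j\partial_i\partial_jv)-q(x_j\partial_l\partial_iu,\partial_i\partial_jv)\big].
\end{align*}
By \eqref{comm}, the first of the last three sums is $\equiv q_{x_l\rho,r+2}(u,v)$ and the third is negligible. The second is negligible because the embedding $H^{r+3}(D)\subset H^{r+1}(D)$ is.
\end{proof}

\begin{lemma}\label{gard}
Assume \eqref{J}. For all large $n$, there is $G_n\in\mathcal F_{2n}$ whose form is a G\aa rding form on $X^{2n+2}$.
\end{lemma}

\begin{proof}
By \eqref{J} and compactness of $\partial D$, there is a family $\chi_i$ as in the first part of Lemma \ref{global}. Put $\rho^\star=\sum_{i:\star_i=\star}\sigma_i\chi_i^2$. Then
\[
\Re\big[t^e(\rho^ef,f)+t^m(\rho^mf,f)\big]\succeq c\|f\|^2_{H^1(D)}\qquad\text{on }\cS_k.
\]
This remains true, with $c/2$ in place of $c$, when $\rho^e$ and $\rho^m$ are replaced by real polynomials close to them in $C^1(\overline D)$. Make this replacement, and let $n$ be at least as large as both degrees. Apply the inequality to $f=\partial_{\mathbf j}u$ and sum over $\mathbf j\in\{1,2,3\}^{2n+1}$. By Proposition \ref{mult}, we can take $G_n=\Re(F^e_{\rho^e}+F^m_{\rho^m})$.
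\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $S_N:=\sum_Q\Im(Q^*FQ)\in\mathcal F_N$, where $Q$ runs over the words of length at most $N$. By Proposition \ref{static}(a), its form is nonnegative on $X^{N+2}$, with null space
\[
\mathcal N_N:=\{u\in X^{N+2}:\ Qu\text{ has zero far field for every word of length}\le N\}.
\]

\begin{lemma}\label{kernel}
Under \eqref{J}, $\mathcal N_N=\{0\}$ for all large $N$.
\end{lemma}

\begin{proof}
If $u\in\mathcal N_{2n}$, then $b(Qu,\cdot)=0$ for all words of length at most $2n$. So the G\aa rding form of $G_n$ vanishes on $\mathcal N_{2n}$, and $\dim\mathcal N_{2n}<\infty$ by (G1). The spaces $\mathcal N_N$ decrease with $N$. Hence for large $N$ they all equal one finite-dimensional space $\mathcal N$.

The operators $\partial_j$ and $L_{ij}$ map $\mathcal N_{N+1}$ into $\mathcal N_N$, so they act on $\mathcal N$. For $i\ne j$ we have $\partial_i=L_{ij}\partial_j-\partial_jL_{ij}$. Taking traces on $\mathcal N$, and using that $\partial_i$ and $\partial_j$ commute, we get
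\[
\tr(\partial_i^2)=\tr(\partial_iL_{ij}\partial_j)-\tr(\partial_i\partial_jL_{ij})=0 .
\]
Therefore $-k^2\dim\mathcal N=\tr\Delta=0$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{T3}.}
By \eqref{upper} and Lemma \ref{runge}, $I_{M_N}=0$ outside $\overline D$ for every $N$. Choose $n$ so large that Lemma \ref{gard} applies and $\mathcal N_{2n}=\{0\}$, and put $N_0=2n$. By (G2), for some $\tau>0$ the operator $M':=G_n+\tau S_{2n}$ satisfies
\[
(M'g,g)\ge c\|u_g\|^2_{H^{2n+2}(D)}.
\]
Thus $M'\in\mathcal C_N$ for all $N\ge N_0$. Since $M_N$ is a relative interior point of $\mathcal C_N$, we have $M_N-\delta M'\in\mathcal C_N$ for some $\delta>0$. Hence $M_N\ge\delta M'$, and Lemma \ref{runge} gives the lower bound in \eqref{ind}. The upper bound follows by taking $g=\varphi_z/|\Gamma|$. \qed

\subsection{Proof of Theorem \ref{T4}}

\textbf{Case 1.} $\sigma\rho>0$ on $\partial D$. By Lemma \ref{global} and Proposition \ref{mult}, the form of $\Re F^e_\rho$ is a G\aa rding form on $X^{2n+2}$. By (G1), there are finitely many negative eigenvalues.

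\medskip\noindent\textbf{Case 2.} $\sigma(x_0)\rho(x_0)<0$ for some $x_0\in\partial D$. Take $y_l\notin\overline D$ with $y_l\to x_0$, and put
\[
u_l:=\Phi(\cdot,y_l)/\|\Phi(\cdot,y_l)\|_{H^{2n+2}(D)}.
\]
These functions belong to $X^{2n+2}$ by Lemma \ref{runge}. The denominators tend to infinity, because $H^2(D)\subset L^\infty(D)$. So $u_l\to0$ in $H^{2n+2}$ outside every neighbourhood of $x_0$, and $u_l\rightharpoonup0$.

Choose $\chi$ as in Proposition \ref{static}(d), with $\rho=-\sigma(x_0)\chi^2$ near $x_0$. Then
\begin{align*}
\Re q^e_{\rho,2n+1}(u_l,u_l)&=-\sigma(x_0)\sum_{\mathbf j}t^e(\chi\partial_{\mathbf j}u_l,\chi\partial_{\mathbf j}u_l)+o(1)\\
&\le-c\sum_{\mathbf j}\int_D\chi^2|\nabla\partial_{\mathbf j}u_l|^2dx+o(1).
\end{align*}
The norm of $u_l$ concentrates at $x_0$ in the derivatives of highest order, and $\chi(x_0)\ne0$. Hence the right side is at most $-c'<0$ for large $l$.

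Suppose that $\Re F^e_\rho$ had only finitely many negative eigenvalues. As in \eqref{eigen}, its negative part would define a bounded form of finite rank on $X^{2n+2}$. The form of $\Re F^e_\rho$ would then have a nonnegative lower limit along $u_l$, contrary to Proposition \ref{mult} and the bound above.

The two cases imply \eqref{encl}. The proof for magnetic signs is identical. \qed

\section{A static approximation for the solutions of the Maxwell system}

Here we prove Proposition \ref{static}. The substitution
\[
(E,H,\epsilon,\mu,D_e,D_m)\mapsto(H,-E,\mu,\epsilon,D_m,D_e)
\]
preserves \eqref{direct}. We construct the electric objects, and obtain the magnetic ones by this substitution. Fix a ball $B\supset\overline D$ and put $G:=B\setminus\overline D$. We give $H^1_0(B)$ the inner product $\langle v,w\rangle=\int_B\nabla v\cdot\nabla\overline w\,dx$.

\subsection{The static problem}

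Put $\gamma:=\epsilon$ in $\Omega$ and $\gamma:=0$ elsewhere, and let
\[
a(v,w):=\int_B\gamma\nabla v\cdot\nabla\overline w\,dx,\qquad
V:=\{\eta\in H^1_0(B):\ \eta=0\text{ in }D_e,\ \Delta\eta=0\text{ in }D_m\}.
\]
The trace and Poincar\'e inequalities in the connected set $G$ give $\|\nabla\eta\|_{L^2(D_m)}\le C\|\nabla\eta\|_{L^2(G)}$ for $\eta\in V$. So $a$ is coercive on $V$. For $v\in H^1_0(B)$, define $Rv\in V$ by
\[
a(Rv,\eta)=\langle v,\eta\rangle\qquad(\eta\in V),
\]
and put $T:=I-R$. This operator is bounded and self-adjoint. Expanding the square shows that
\begin{equation}\label{min}
\langle Tv,v\rangle=\min_{\eta\in V}\Big\{\int_B|\nabla(v-\eta)|^2dx+\int_D(\gamma-I)\nabla\eta\cdot\nabla\overline\eta\,dx\Big\},
\end{equation}
and that the minimum is attained at $\eta=Rv$.

For $f\in H^1(D)$, let $\cP f\in H^1_0(B)$ be the function that is harmonic in $B\setminus\partial D$ and has the same trace on $\partial D$ as $f$. We define
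\[
t^e(f,f'):=\langle T\cP f,\cP f'\rangle .
\]

\begin{lemma}\label{local}
For every real $\chi\in C^\infty(\R^3)$, acting by multiplication on $H^1_0(B)$, we have $\chi^*\equiv\chi$, $R\chi\equiv\chi R$ and $\cP(\chi f)\equiv\chi\cP f$. If $\Pi_O$ is the orthogonal projection onto $H^1_0(O)$, with $O\subset B$ open, then $\Pi_O\chi\equiv\chi\Pi_O$.
\end{lemma}

\begin{proof}
In the difference $a(\chi v,w)-a(v,\chi w)$, each term contains $v$ or $w$ without a derivative. So this difference is negligible. The same computation with $\gamma=I$ gives $\chi^*\equiv\chi$. Hence the operator $A_\gamma$ representing $a$ commutes with $\chi$ up to a negligible term.

Next, $\chi\Pi_O=\Pi_O\chi\Pi_O$. Taking adjoints gives $\Pi_O\chi\equiv\Pi_O\chi\Pi_O=\chi\Pi_O$. The projection onto $V$ is $\Pi=\Pi_{B\setminus\overline{D_e}}-\Pi_{D_m}$, and
\[
R=(\Pi A_\gamma\Pi+I-\Pi)^{-1}\Pi .
\]
The operators commuting with $\chi$ up to negligible terms form an algebra that is closed under inversion. Thus $R\chi\equiv\chi R$. Finally, $\cP(\chi f)=(I-\Pi_{B\setminus\partial D})\chi\cP f\equiv\chi\cP f$.
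\end{proof}

\begin{proof}[Proof of Proposition \ref{static}(c) and (d)]
Part (c) follows at once from Lemma \ref{local}. For (d), let $O\subset B$ be a ball about $x_0$ which meets only one component of $D$. If that component is penetrable, take $O$ so small that the inequality defining the sign holds in $D\cap O$. Put $v=\chi\cP f$. Then $t^e(\chi f,\chi f)\equiv\langle Tv,v\rangle$. For $f\in\cS_0$ or $f\in\cS_k$ we have $\|\nabla(\cP f-f)\|_{L^2(D)}\le C\|f\|_{L^2(D)}$, so $\nabla v\equiv\chi\nabla f$ in $L^2(D)$.

\textbf{Case 1.} $\sigma=+1$. Take $\eta=Rv\equiv\chi R\cP f$ in \eqref{min}. Its gradient is negligible outside $O$. In $D\cap O$ we have $(\gamma-I)\nabla\eta\cdot\nabla\overline\eta\ge c|\nabla\eta|^2$; in $D_e$ this holds because $\eta=0$. Hence
\[
\langle Tv,v\rangle\succeq\int_{D\cap O}\big(|\nabla(v-\eta)|^2+c|\nabla\eta|^2\big)dx\ge\frac c{1+c}\int_D|\nabla v|^2dx .
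\]

\textbf{Case 2.} $\sigma=-1$. Now $O$ does not meet $\overline{D_e}$, and $\gamma\le(1-c)I$ in $D\cap O$. The function $\eta=v-\Pi_{D_m}v$ belongs to $V$. Moreover $\Pi_{D_m}v\equiv\chi\Pi_{D_m}\cP f=0$. Using this $\eta$ in \eqref{min}, we get $-\langle Tv,v\rangle\succeq c\int_D|\nabla v|^2dx$.
\end{proof}

\subsection{The time-harmonic problem}

\begin{proof}[Proof of the remaining parts of Proposition \ref{static}]
We compute with Herglotz pairs $U,U'$. The resulting identities extend to $\cX$ by continuity.

\textbf{Step 1. The incident field.} By Property \ref{P3} and Sobolev extension, $E_0=\nabla\phi_0+\zeta$ in $D$, where $\phi_0\in H^1_0(B)$ and $\zeta\in H^1_0(B)^3$ depend linearly and boundedly on $U\in\cX$. In particular $\zeta\equiv0$ in $L^2(B)$. Put $\phi:=\cP(\phi_0|_D)$. Testing $\dv E_0=0$ with $(\phi_0-\phi)|_D\in H^1_0(D)$ gives $\|\nabla(\phi_0-\phi)\|_{L^2(D)}\le\|\zeta\|_{L^2(D)}$. Define
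\[
E_1:=E_0\ \text{ in }D,\qquad E_1:=\nabla\phi+\zeta\ \text{ in }G.
\]
The tangential traces match on $\partial D$, so $U\mapsto E_1$ is bounded from $\cX$ to $H_0(\curl;B)$. Also,
\begin{equation}\label{E1}
E_1\equiv\nabla\phi\qquad\text{in }L^2(B).
\end{equation}
We define $\psi$ and $H_1$ from $H_0$ in the same way.

\textbf{Step 2. The scattered field.} We claim that
\begin{equation}\label{Es}
E^s\equiv-\nabla T\phi\qquad\text{in }L^2(G).
\end{equation}
Let $\widehat E:=E^s+E_1$ in $B\cap\Omega$ and $\widehat E:=0$ in $D_e$. By the boundary condition and Property \ref{P1}, $U\mapsto\widehat E$ is bounded into $H(\curl;B\setminus\overline{D_m})$. Property \ref{P3} gives a bounded map $U\mapsto\theta_0\in H^1(B\setminus\overline{D_m})$ with $\widehat E\equiv\nabla\theta_0$.

The field $\widehat E$ vanishes in $D_e$. It is also negligible in a thin collar along $\partial B$, by interior regularity for $E^s$ and by Caccioppoli's inequality for $\phi$. Hence $\theta_0$ is negligible in $H^1$ of these two sets. Subtract from $\theta_0$ a bounded linear extension of its restriction to them, and continue the result harmonically into $D_m$. This gives a bounded map $U\mapsto\theta\in V$ with $\widehat E\equiv\nabla\theta$ in $L^2(B\cap\Omega)$.

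Let $\eta\in V$. We have $\int_{B\cap\Omega}\epsilon E\cdot\nabla\overline\eta=0$, because $\epsilon E=(i/k)\curl H$, $\nu\wedge H=0$ on $\partial D_m$, and $\eta=0$ on $\partial B\cup\partial D_e$. We also have $\int_BE_0\cdot\nabla\overline\eta=0$. Adding $\int_G(E_1-E_0)\cdot\nabla\overline\eta$ to both identities and comparing, we find
\[
\int_{B\cap\Omega}\epsilon\widehat E\cdot\nabla\overline\eta\,dx=\int_BE_1\cdot\nabla\overline\eta\,dx .
\]
By \eqref{E1}, this gives $a(\theta,\eta)\equiv\langle\phi,\eta\rangle=a(R\phi,\eta)$, as forms on $\cX\times V$. Since $a$ is coercive, $\theta\equiv R\phi$. Thus $E^s\equiv\nabla(R\phi-\phi)$ in $L^2(G)$, which is \eqref{Es}.

\textbf{Step 3. The form $b$.} By Property \ref{P2},
\begin{equation}\label{flux}
ik\,b(U,U')=\int_{\partial B}\nu\cdot\big(E^s\wedge\overline{H_0'}+\overline{E_0'}\wedge H^s\big)ds .
\end{equation}
The vector field in brackets is divergence free in $G$. The pair $(E_0'-E_1',H_0'-H_1')$ has zero tangential traces on $\partial D$, and has those of $U'$ on $\partial B$. Green's formula in $G$ therefore gives
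\[
ik\,b(U,U')=-\int_G\dv\big(E^s\wedge\overline{H_1'}+\overline{E_1'}\wedge H^s\big)dx,
\]
that is,
\begin{equation}\label{vol}
b(U,U')=-\int_GE^s\cdot\Big(\overline{E_1'}-\frac1{ik}\curl\overline{H_1'}\Big)dx-\int_GH^s\cdot\Big(\overline{H_1'}+\frac1{ik}\curl\overline{E_1'}\Big)dx .
\end{equation}
This shows that $b$ is bounded on $\cX$.

Both brackets in \eqref{vol} vanish in $D$, by the Maxwell equations. Hence, by \eqref{Es} and \eqref{E1}, the first term of \eqref{vol} is
\[
\equiv\int_B\nabla T\phi\cdot\Big(\overline{E_1'}-\frac1{ik}\curl\overline{H_1'}\Big)dx=\int_B\nabla T\phi\cdot\overline{E_1'}\,dx\equiv\langle T\phi,\phi'\rangle=t^e(\phi,\phi').
\]
The second term is $\equiv t^m(\psi,\psi')$ by the substitution above. This proves (b).

\textbf{Step 4. The energy identity.} The total field satisfies $\Re\int_{\partial B}\nu\cdot(E\wedge\overline H)\,ds=0$, by the boundary conditions and the symmetry of $\epsilon$ and $\mu$. The incident field satisfies the same identity. Expanding $(E,H)=U+(E^s,H^s)$, and using \eqref{flux} and Property \ref{P2}, we obtain
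\[
\Re\big(ik\,b(U,U)\big)+\|E^\infty\|^2_{L^2(\Sp)}=0 .
\]
If $E^\infty=0$, the scattered field vanishes outside $\overline D$ by Rellich's lemma, and \eqref{vol} gives $b(U,\cdot)=0$. This proves (a).
\end{proof}

\section{Appendix}

We first state the known results used above.

\begin{property}[Direct problem \cite{PWW,OP}]\label{P1}
Assume uniqueness for \eqref{direct}. For every $(E_0,H_0)\in H(\curl;D)^2$ there is a unique radiating solution of
\[
\curl E^s-ik\mu H^s=ik(\mu-I)H_0,\qquad\curl H^s+ik\epsilon E^s=-ik(\epsilon-I)E_0\qquad\text{in }\Omega,
\]
with $\nu\wedge(E^s+E_0)=0$ on $\partial D_e$ and $\nu\wedge(H^s+H_0)=0$ on $\partial D_m$. The solution map is bounded into $H(\curl;B\cap\Omega)^2$ for every ball $B$.
\end{property}

\begin{property}[Far fields {\cite[Chapter 6]{CK}}]\label{P2}
If $B\supset\overline D$ is a ball, then
\[
E^\infty(\hat x)=\frac{ik}{4\pi}\,\hat x\wedge\int_{\partial B}\big(\nu\wedge E^s+(\nu\wedge H^s)\wedge\hat x\big)e^{-ik\hat x\cdot y}\,ds(y),
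\]
and $\Re\int_{\partial B}\nu\cdot(E^s\wedge\overline{H^s})\,ds=\|E^\infty\|^2_{L^2(\Sp)}$. A radiating solution of the Helmholtz or the free Maxwell equations in a connected exterior domain vanishes if its far field pattern does.
\end{property}

\begin{property}[Regular decomposition {\cite[Section 4]{CM}}]\label{P3}
Let $O\subset\R^3$ be a bounded Lipschitz open set. There is a bounded linear map $v\mapsto(\phi,\zeta)$ from $H(\curl;O)$ to $H^1(O)\times H^1(O)^3$ such that $v=\nabla\phi+\zeta$.
\end{property}

\begin{property}[Weyl's bound]\label{P4}
For such a set $O$, the singular values of the embedding $H^1(O)\subset L^2(O)$ are at most $Cj^{-1/3}$.
\end{property}

\begin{property}[Matsaev's theorem {\cite[Chapter III]{GK}}]\label{P5}
Fix an orthonormal basis indexed by $\mathbb N$. The triangular truncation $\mathcal T$, which keeps the matrix entries with $i\le j$ and sets the others to zero, is bounded on $\mathfrak S_p$ for $1<p<\infty$.
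\end{property}

The last lemma replaces the normality of the far field operator used in \cite{K98}. The factorization in its proof is that of Gohberg and Krein \cite{GK}.

\begin{lemma}\label{root}
Let $S:Y\to X$ be a compact injective operator with dense range between infinite-dimensional Hilbert spaces. Let $K$ be negligible on $X$, let $I+K$ be injective, and put $L=S^*(I+K)S$. Then $(|L|g,g)\simeq\|Sg\|^2$.
\end{lemma}

\begin{proof}
By the polar decomposition, we may assume that $X=Y$ and that $S$ is diagonal, with entries $s_1\ge s_2\ge\dots>0$. Let $\mathcal A$ be the algebra of bounded operators $R$ such that $RS=SN$ for some bounded $N$. It contains every matrix with finitely many nonzero entries. It also contains every bounded upper triangular $R$. Indeed, the entries of $S^{-1}RS$ are then $R_{ij}e^{-|\log s_i-\log s_j|}$, so that
\[
S^{-1}RS=\int_\R S^{i\tau}RS^{-i\tau}\frac{d\tau}{\pi(1+\tau^2)} .
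\]

\textbf{Step 1.} We show that $I+K=R_1^*R_2$ with $R_1^{\pm1},R_2^{\pm1}\in\mathcal A$. Choose $p\in(1,\infty)$ with $K\in\mathfrak S_p$. The $n\times n$ corner $K_n$ of $K$ tends to $K$ in $\mathfrak S_p$, and $I+K$ is invertible. Hence, for large $n$,
\[
I+K=(I+K')(I+K_n),
\]
where $(I+K_n)^{\pm1}\in\mathcal A$ and $K'$ is as small in $\mathfrak S_p$ as we wish. By Property \ref{P5} and the contraction principle, the equation $Y_++\mathcal T(K'+K'Y_+)=0$ has a small upper triangular solution $Y_+$. Then
\[
(I+K')(I+Y_+)=I+Y_-
\]
with $Y_-$ small and lower triangular. We take $R_1=I+Y_-^*$ and $R_2=(I+Y_+)^{-1}(I+K_n)$.

\textbf{Step 2.} Write $R_jS=SN_j$. The operators $N_j$ are invertible, because $R_j^{-1}\in\mathcal A$ and $S$ is injective. We have $L=N_1^*S^2N_2$, and so $\||L|g\|\simeq\|S^2N_2g\|$.

If $P,P'\ge0$ and $\|PNg\|\le C\|P'g\|$ for all $g$, then $(N^*PN)^2\le C^2\|N\|^2P'^2$. Since the square root is operator monotone, $N^*PN\le C\|N\|P'$. We apply this to $(P,N,P')=(S^2,N_2,|L|)$ and to $(|L|,N_2^{-1},S^2)$, and obtain
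\[
(|L|g,g)\simeq\|SN_2g\|^2=\|R_2Sg\|^2\simeq\|Sg\|^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG1} A. Albicker and R. Griesmaier, Monotonicity in inverse obstacle scattering on unbounded domains, \emph{Inverse Problems} 36 (2020), 085014.
\bibitem{AG2} A. Albicker and R. Griesmaier, Monotonicity in inverse scattering for Maxwell's equations, \emph{Inverse Probl. Imaging} 17 (2023), 68--105.
\bibitem{CCM} F. Cakoni, D. Colton and P. Monk, \emph{The Linear Sampling Method in Inverse Electromagnetic Scattering}, SIAM, 2011.
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.
\bibitem{CM} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} 265 (2010), 297--320.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.
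\bibitem{GH} R. Griesmaier and B. Harrach, Monotonicity in inverse medium scattering on unbounded domains, \emph{SIAM J. Appl. Math.} 78 (2018), 2533--2557.
\bibitem{GrK} N. Grinberg and A. Kirsch, The factorization method for obstacles with a-priori separated sound-soft and sound-hard parts, \emph{Math. Comput. Simulation} 66 (2004), 267--279.
\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, \emph{Anal. PDE} 12 (2019), 1741--1771.
\bibitem{HU} B. Harrach and M. Ullrich, Monotonicity-based shape reconstruction in electrical impedance tomography, \emph{SIAM J. Math. Anal.} 45 (2013), 3382--3403.
\bibitem{Ik} M. Ikehata, How to draw a picture of an unknown inclusion from boundary measurements. Two mathematical inversion algorithms, \emph{J. Inverse Ill-Posed Probl.} 7 (1999), 255--271.
\bibitem{KS} M. Kar and M. Sini, Reconstruction of interfaces using CGO solutions for the Maxwell equations, arXiv:1310.6577.
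\bibitem{K98} A. Kirsch, Characterization of the shape of a scattering obstacle using the spectral data of the far field operator, \emph{Inverse Problems} 14 (1998), 1489--1512.
\bibitem{K04} A. Kirsch, The factorization method for Maxwell's equations, \emph{Inverse Problems} 20 (2004), S117--S134.
\bibitem{KG} A. Kirsch and N. Grinberg, \emph{The Factorization Method for Inverse Problems}, Oxford University Press, 2008.
\bibitem{KLS} R. Kuan, Y.-H. Lin and M. Sini, The enclosure method for the anisotropic Maxwell system, \emph{SIAM J. Math. Anal.} 47 (2015), 3488--3527.
\bibitem{OP} F. Osterbrink and D. Pauly, Time-harmonic electro-magnetic scattering in exterior weak Lipschitz domains with mixed boundary conditions, in \emph{Maxwell's Equations: Analysis and Numerics}, De Gruyter, 2019.
\bibitem{PWW} R. Picard, N. Weck and K.-J. Witsch, Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles, \emph{Analysis} 21 (2001), 231--263.
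\bibitem{Zhou} T. Zhou, Reconstructing electromagnetic obstacles by the enclosure method, \emph{Inverse Probl. Imaging} 4 (2010), 547--569.
\end{thebibliography}
\end{document}
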